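\documentclass[a4paper,12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\newcommand{\SA}{{\mathscr A}}
\newcommand{\SI}{{\mathscr I}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Or}{O(r^{-\infty})}
\newcommand{\sH}{\sigma_{\rm Hall}}

\title{Hall conductance and Weyl relations in gapped interacting lattice systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Kapustin and Sopenko on gapped lattice systems in the plane: the Hall conductance is a locally computable invariant of the phase, it is an integer multiple of $e^2/h$ in an invertible phase, and this integer is even for bosons. We truncate the dressed charges of two adjacent quadrants so that their flows commute exactly. In the ground-state Hilbert space these flows obey Weyl relations whose constant is half of the Hall conductance. In an invertible phase the two rotations by $2\pi$ split over a tensor product, which forces them to commute for bosons and to commute up to a sign for fermions.
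\end{abstract}

\section{Introduction}

Laughlin \cite{Laughlin} explained the integer quantum Hall effect by following the charge that moves when a quantum of magnetic flux is inserted. For free fermions, integrality is by now a classical theorem \cite{TKNN,ASS}. For interacting systems on a large torus it was proved by Hastings and Michalakis \cite{HM}, see also \cite{BBDF}. Kapustin and Sopenko \cite{KS} treated interacting systems on the infinite plane. They proved integrality for every system in an invertible phase, and confirmed the prediction of Senthil and Levin \cite{SL} that the integer is even for bosons.

Their proof of quantization (see also \cite{Sopenko}) has two hard parts. The first shows that a state with one unit of flux can be created by an almost local unitary, with uniform bounds. It uses deformations of the flux string, entropy estimates and a theorem of Matsui \cite{Matsui}. The second computes the exchange phase of two fluxes by composing transport operators along long paths and controlling the errors.

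Later work has clarified the integrality statement. Bachmann, Shapiro and Tauber \cite{BST} identify the Hall conductance of an invertible state with an index of two pure states, the ground state and the flux state. Drouot \cite{Drouot} derives integrality from a hypothesis of no anyons, which supplies the almost local unitary, and notes that evenness would need a more quantitative hypothesis. Bachmann, Corbelli, Fraas and Ogata \cite{BCFO} relate the Hall conductance to the braiding of fluxes, assuming approximate Haag duality.

In this paper we prove the main theorem of \cite{KS}, evenness included, without either of the two hard parts. We set $\hbar=e=1$.

\begin{theorem}[Kapustin--Sopenko]\label{thm}
Consider a bosonic or fermionic lattice system on $\RR^2$ with exponentially decaying interactions, an on-site $U(1)$ symmetry and a unique gapped ground state $\psi$. Let $\sH$ be its Hall conductance at zero temperature.
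\begin{itemize}
\item[(a)] For every point $p$ and every $r>0$ there is an observable $M_{p,r}$, supported within distance $2r$ of $p$ and built from the terms of the Hamiltonian and the charge at those sites, such that $\sH=\psi(M_{p,r})+\Or$ uniformly in $p$.
\item[(b)] Systems in the same gapped phase have equal $\sH$.
\item[(c)] In an invertible phase $2\pi\sH$ is an integer, and for bosons it is an even integer.
\end{itemize}
\end{theorem}

The idea for (c) is as follows. The charge of a quadrant can be corrected along its two boundary rays so that it preserves $\psi$. We truncate the corrections to disjoint cones around the rays. This changes each corrected charge by a bounded operator, so its flow is still implemented by unitaries $U_a(s)$ in the ground-state Hilbert space. But now the flows of different quadrants commute \emph{exactly}. By Schur's lemma the unitaries obey Weyl relations, and a derivative at $s=t=0$ determines the constant. For adjacent quadrants one finds
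\begin{equation}\label{weyl}
U_0(s)\,U_1(t)=e^{ist\,\sH/2}\,U_1(t)\,U_0(s).
\end{equation}
At $s=t=2\pi$ the flows act only inside the cones, and in the cone they share they are inverse to each other. In an invertible phase the Hilbert space is a tensor product with one factor for each cone. For bosons $U_0(2\pi)$ and $U_1(2\pi)$ must then commute, which means that $2\pi\sH\in2\ZZ$.

We have not found the exactly commuting flows or the relation \eqref{weyl} in the literature. The other ingredients have precedents. The framework and the Kubo formula are taken from \cite{KS}. The corrected charge comes from \cite{BBDF} and rests on quasi-adiabatic continuation \cite{HW}. Manipulations like those of Section \ref{sec:kubo} appear in \cite{KS,BCFO,Drouot}. Lemma \ref{lem:split} is a version of the factorization of automorphisms along cones due to Naaijkens and Ogata \cite{NO}, and splitting a unitary over type I factors is familiar from Ogata's index \cite{Ogata}. Reading off statistics from three strings that meet at a point goes back to Levin and Wen \cite{LW} and also underlies \cite{KS}. Finally, \eqref{weyl} is analogous to Kitaev's commutator argument for free fermions \cite[Appendix C]{Kitaev} and to the central extension of the loop group of $U(1)$ \cite{PS}. Apart from textbook operator algebra, the proof quotes only two results, both also quoted in \cite{KS}: the Lieb--Robinson bound and the automorphic equivalence of ground states within a phase.

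Section \ref{sec:prelim} fixes the setting. Parts (a) and (b) are proved in Section \ref{sec:hall}, and part (c) in Section \ref{sec:quant}. Appendix \ref{app} derives the standard consequences of the Lieb--Robinson bound that we need.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions}

Let $\Lambda\subset\RR^2$ be uniformly discrete. Each site $j\in\Lambda$ carries a matrix algebra $\SA_j=\End(\CH_j)$. For fermions $\CH_j$ is graded by parity, and for bosons we regard everything as even. The $C^*$-algebra $\SA$ is the graded tensor product of the $\SA_j$, odd elements included. For $S\subset\RR^2$, with complement $\bar S$ and boundary $\partial S$, let $\SA_S$ be the subalgebra generated by the sites in $S$. Its even elements commute with $\SA_{\bar S}$. The normalized partial trace $E_S:\SA\to\SA_S$ is a contraction that preserves parity and self-adjointness, and $E_SE_{S'}=E_{S\cap S'}$.

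We write $B_r(p)$ for an open disk, and $f,g$ for decreasing functions of order $\Or$. An element $A\in\SA$ is \emph{$f$-localized at $p$} if $\|A\|\le f(0)$ and $\|A-E_{B_r(p)}A\|\le f(r)$ for all $r>0$. It is \emph{almost local} if this holds for some $f$ and $p$. If $A$ and $A'$ are $f$-localized at $p$ and $p'$ and one of them is even, then truncation to disjoint disks gives
\begin{equation}\label{comm}
\|[A,A']\|\le 4f(0)\,f(|p-p'|/2).
\end{equation}

A \emph{chain} is a family $F=(F_j)_{j\in\Lambda}$ of even self-adjoint elements such that $F_j$ is $f$-localized at $j$, with one $f$ for all $j$. Sums and linear maps act on chains term by term. For any $S$ the family $E_SF$ is a chain, and
\begin{equation}\label{cut}
\|F_j-E_SF_j\|\le 2f(\dist(j,\bar S)).
\end{equation}
A chain is \emph{supported} in $S$ if all its terms lie in $\SA_S$. It is \emph{concentrated} on $S$ if $\|F_j\|\le g(\dist(j,S))$ for some $g$. If $F$ is concentrated at a point, then $\sum_jF_j$ converges in $\SA$. For any chain, $[F,A]=\sum_j[F_j,A]$ converges absolutely when $A$ is almost local. We say that $F$ \emph{preserves} a state $\psi$ if $\psi([F,A])=0$ for all such $A$.

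An automorphism is \emph{supported} in $S$ if it maps $\SA_S$ onto itself and fixes $\SA_{\bar S}$ pointwise. Automorphisms with disjoint supports commute. If a chain depends on a parameter $s$, we require its terms to be continuous in $s$ and the bounds to be uniform on compact intervals. The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:flow}
Let $F(s)$ and $F'(s)$ be chains.
\begin{itemize}
\item[(i)] There is a unique strongly continuous family of automorphisms $\alpha_F(s)$, the flow of $F$, with $\alpha_F(0)={\rm id}$ and $\frac{d}{ds}\alpha_F(s)(A)=\alpha_F(s)(i[F(s),A])$ for almost local $A$. It commutes with parity, and it is supported in $S$ if $F$ is.
\item[(ii)] The maps $\alpha_F(s)^{\pm1}$ take elements $f$-localized at $p$ to elements $g$-localized at $p$, with $g$ independent of $p$ and of $s$ in a compact interval. Hence they take chains concentrated on $S$ to chains concentrated on $S$.
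\item[(iii)] One has the interaction-picture formula
\begin{equation}\label{int}
\alpha_F(s)=\alpha_R(s)\circ\alpha_{F'}(s),\qquad R(s)=\alpha_{F'}(s)\big(F(s)-F'(s)\big).
\end{equation}
If $F-F'$ is concentrated at a point, then $\alpha_R(s)=\Ad u(s)$, where the unitary $u(s)\in\SA$ solves $\dot u=iu\sum_jR_j$, $u(0)=1$.
\end{itemize}
\end{lemma}

Here $\Ad u(A)=uAu^*$. If $F$ and $F'$ are independent of $s$, their flows are one-parameter groups. If in addition the flow of $F'$ fixes every term of $F$, then by uniqueness and \eqref{int}
\begin{equation}\label{add}
\alpha_F(s)\circ\alpha_{F'}(t)=\alpha_{F'}(t)\circ\alpha_F(s),\qquad
\alpha_{F+F'}(s)=\alpha_F(s)\circ\alpha_{F'}(s).
\end{equation}

\subsection{Quasi-adiabatic evolution}

A Hamiltonian is a chain $H$ for which $f$ decays exponentially.\footnote{In \cite{KS} the decay is imposed on commutators of $H_j$ with single-site operators. Averaging over single-site unitaries shows that this is the same condition.} Put $\tau_t=\alpha_H(t)$. A \emph{gapped system} $(\SA,H,\psi)$ includes an even pure ground state $\psi$. Its GNS representation $(\CH,\Omega)$ is irreducible, and we identify $\SA$ with its image there. As in \cite{KS}, ``unique and gapped'' means that $0$ is a simple isolated eigenvalue of the operator $\hat H\ge0$ defined by $e^{it\hat H}A\Omega=\tau_t(A)\Omega$. Negative powers of $\hat H$ are defined to vanish on $\Omega$.

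Choose a real even Schwartz function $\chi$ with integral $1$ whose Fourier transform is supported in $(-\Delta,\Delta)$, where $\Delta$ is at most the gap. The odd function $W(t)=-{\rm sgn}(t)\int_{|t|}^\infty\chi$ decays rapidly, and $\int W(t)e^{i\omega t}dt=-i/\omega$ for $\omega\ge\Delta$. Thus
\begin{equation}\label{filter}
\SI(A)=\int W(t)\,\tau_t(A)\,dt\qquad\text{satisfies}\qquad \SI(A)\Omega=-i\hat H^{-1}A\Omega .
\end{equation}
The map $\SI$ is bounded, and it takes chains to chains by Lemma \ref{lem:filter}.

The automorphic equivalence theorem concerns a differentiable path of gapped systems $(\SA,H(s),\psi_s)$, $s\in[0,1]$. Here $H(s)$ is continuously differentiable, and the gap and the decay of $H$ and $\dot H$ are uniform in $s$. The states are either limits of uniformly gapped finite-volume ground states \cite{BMNS,NSY}, or are differentiable in $s$, with $|\dot\psi_s(A)|\le C(\|A\|+\sup_r r^n\|A-E_{B_r(0)}A\|)$ for some $C,n$ (\cite{BTW}, following \cite{MO}, on $\ZZ^d$). The theorem states that
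\begin{equation}\label{auto}
\psi_s=\psi_0\circ\alpha_G(s),\qquad G(s)=\SI_s\big(\dot H(s)\big).
\end{equation}
Following \cite{KS}, we understand a path of gapped systems to be one to which this theorem applies. We use no property of paths other than \eqref{auto}.

\subsection{Gapped systems with a $U(1)$ symmetry}

An on-site $U(1)$ symmetry is a chain $Q$ such that $Q_j\in\SA_j$ has integer spectrum and $[Q,H_j]=0$ for all $j$. For $X\subset\RR^2$ the chain $Q_X$ consists of the terms with $j\in X$. Its flow has period $2\pi$. Elements fixed by $\alpha_Q$, and chains made of such elements, are called \emph{neutral}. The maps $E_S$ and $\SI$ commute with $\alpha_Q$ and so preserve neutrality.

\begin{lemma}\label{lem:boundary}
If $F$ is a neutral chain, then $j\mapsto i[F_j,Q_X]$ is a neutral chain concentrated on $\partial X$, with bounds independent of $X$.
\end{lemma}

\begin{proof}
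Write
\begin{equation}\label{shells}
F_j=\sum_{m\ge1}F_j^{(m)},\qquad F_j^{(1)}+\dots+F_j^{(m)}=E_{B_m(j)}F_j .
\end{equation}
Then $F^{(m)}_j$ is neutral, lies in $\SA_{B_m(j)}$ and has norm at most $2f(m-1)$. Its commutator with $Q_X$ is neutral, lies in the same algebra and has norm $O(m^2f(m-1))$. The commutator vanishes if $B_m(j)$ is contained in $X$ or in $\bar X$.
\end{proof}

Call a chain $K$ a \emph{correction} for $X$ in the state $\psi$ if $K$ is concentrated on $\partial X$ and $Q_X-K$ preserves $\psi$. Define
\begin{equation}
J^X_j=i[H_j,Q_X],\qquad K^X_j=\SI(J^X_j).
\end{equation}
The chain $J^X$ is the current flowing into $X$. The chain $K^X$ is neutral, additive in $X$, and zero when $X$ contains every site.

\begin{lemma}\label{lem:K}
$K^X$ is a correction for $X$ in the ground state $\psi$.
\end{lemma}

\begin{proof}
It is concentrated on $\partial X$ by Lemma \ref{lem:boundary}. For a single site $k$ we have $[H,Q_k]\Omega=\hat HQ_k\Omega$, so \eqref{filter} gives $(Q_k-\sum_jK_j^{\{k\}})\Omega=\psi(Q_k)\Omega$. The operator in parentheses is self-adjoint, so its commutator with any almost local $A$ has zero expectation. Now sum over $k\in X$. The series $\sum_{j,k}[K_j^{\{k\}},A]$ may be rearranged, because its terms decay rapidly both in $|j-k|$ and, by \eqref{comm}, in $|j|$.
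\end{proof}

\subsection{Invertible phases}

Two gapped systems with the symmetry $Q$ are in the same phase if they are joined by a path of gapped systems with this symmetry. The chain $G$ in \eqref{auto} is then neutral.

A state is \emph{factorized} if it is a product of even pure states of the $\SA_j$. A gapped system is in an \emph{invertible phase} if its graded tensor product with some other gapped system is joined by a path to a system with an on-site Hamiltonian and a factorized ground state. No symmetry is required of the second system or of this path.

\section{Hall conductance}\label{sec:hall}

\subsection{The Kubo formula}\label{sec:kubo}

Call two sets $Z,Z'$ \emph{transversal} if $\dist(x,Z)+\dist(x,Z')\ge\epsilon|x|-C$ for some $\epsilon,C>0$ and all $x\in\RR^2$. For chains $F,F'$ concentrated on such sets, define the antisymmetric pairing
\begin{equation}\label{pair}
\{F,F'\}_\psi=\sum_{j,k}\psi\big(i[F_j,F'_k]\big).
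\end{equation}
One of the numbers $\dist(j,Z)$, $|j-k|$, $\dist(k,Z')$ is at least $(\epsilon\max(|j|,|k|)-C)/3$. By \eqref{comm} the terms therefore decay rapidly in $|j|+|k|$. We omit the subscript when the state is $\psi$.

Let $K$ be any correction for a set $Y$, and let $F$ be concentrated on a set transversal to $\partial Y$. Summing over $k$ first gives the rule
\begin{equation}\label{rule}
\{F,K\}=\sum_j\psi\big(i[F_j,Q_Y]\big).
\end{equation}
In particular the left side does not depend on the choice of correction. Using the rule once in each argument, we get
\begin{equation}\label{vanish}
\{K^Z,K^Y\}=\{Q_Z,K^Y\}=\sum_{j\in Z}\psi\big(i[Q_j,Q_Y]\big)=0
\qquad\text{if $Z$ is transversal to $\partial Y$.}
\end{equation}

From now on $X$ and $Y$ denote the right and upper half-planes. The Hall conductance is defined by the Kubo formula
\begin{equation}\label{kubo}
\sH=\sum_{j,k}i\big\langle\Omega,\big(J^X_j\hat H^{-2}J^Y_k-J^Y_k\hat H^{-2}J^X_j\big)\Omega\big\rangle=\{K^X,K^Y\},
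\end{equation}
where the second equality is \eqref{filter}. This is the definition used in \cite{KS}, with the bond currents $i[H_k,Q_j]-i[H_j,Q_k]$ across each boundary grouped by the term of $H$ they contain. By \eqref{rule}, any other corrections for $X$ and $Y$ give the same number. So $\sH$ depends only on $\psi$ and $Q$.

\subsection{Local computability and invariance}

\begin{proof}[Proof of Theorem \ref{thm}(a)]
A half-plane and its translate differ by a strip, which is transversal to every perpendicular line. By additivity and \eqref{vanish}, $\sH=\{K^{X+p},K^{Y+p}\}$ for every $p$. In the series \eqref{pair} for this pairing keep only $j,k\in B_r(p)$, and replace each term of the two chains by its approximation of radius $r$ from Lemma \ref{lem:filter}. Both steps cost $\Or$, uniformly in $p$. The resulting finite sum of commutators is $M_{p,r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}(b)]
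Let $\psi_s=\psi\circ\alpha_s$, where $\alpha_s$ is the flow of a neutral chain $G(s)$. For $Z\subset\RR^2$ put
\[
\Xi^Z_j(s)=\int_0^s\alpha_t\big(i[G_j(t),Q_Z]\big)\,dt .
\]
This is a chain concentrated on $\partial Z$, by Lemmas \ref{lem:flow} and \ref{lem:boundary}. We have $\alpha_s(Q_k)=Q_k+\sum_j\Xi^{\{k\}}_j(s)$. Summing over $k\in Z$ as in Lemma \ref{lem:K}, we see that $\alpha_s(Q_Z)$ and $Q_Z+\Xi^Z(s)$ have the same commutator with every almost local element. Hence $K^Z(s)=\alpha_s^{-1}(K^Z+\Xi^Z(s))$ is a correction for $Z$ in the state $\psi_s$. The Hall conductance of $\psi_s$ is therefore
\[
\{K^X(s),K^Y(s)\}_{\psi_s}=\{K^X+\Xi^X(s),\,K^Y+\Xi^Y(s)\}_\psi .
\]
The right side can be differentiated term by term, since all bounds are uniform in $s$. By \eqref{rule}, applied in the state $\psi_s$, the derivative is
\[
\big\{\alpha_s^{-1}(\dot\Xi^X),K^Y(s)\big\}_{\psi_s}-(X\leftrightarrow Y)
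=-\sum_j\psi_s\big([[G_j,Q_X],Q_Y]-[[G_j,Q_Y],Q_X]\big).
\]
Every term vanishes because the on-site charges commute.
\end{proof}

\section{Quantization of Hall conductance}\label{sec:quant}

\subsection{Commuting flows}

By the proof of part (a) we may move the origin so that no site lies on the axes. For $a\in\ZZ/4$ let $\ell_a$ be the ray of polar angle $a\pi/2$, and let $X_a$ be the quadrant between $\ell_a$ and $\ell_{a+1}$. Thus $X=X_3\cup X_0$ and $Y=X_0\cup X_1$. Let $C_a\subset D_a$ be the cones around $\ell_a$ with half-angles $\pi/8$ and $\pi/4$, see Fig.~\ref{fig}. All sectors are taken half-open, so the $D_a$ partition $\Lambda$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.8]
\foreach \n in {0,1,2,3}{
 \fill[red!15] (0,0) -- ({90*\n-22.5}:3) arc ({90*\n-22.5}:{90*\n+22.5}:3) -- cycle;
 \draw[gray,very thick] (0,0) -- ({90*\n}:3.2);
 \draw[blue!60,dashed,thick] (0,0) -- ({90*\n+45}:3);
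 \node at ({90*\n}:3.6) {$\ell_{\n}$};
 \node at ({90*\n+11}:2.45) {$C_{\n}$};
 \node at ({90*\n+45}:3.55) {$X_{\n}$};}
\end{tikzpicture}
\caption{The solid rays bound the quadrants $X_a$. The cones $C_a$ are shaded, and the dashed diagonals bound the cones $D_a$.}
\label{fig}
\end{figure}

Truncate the correction along $\ell_a$ by setting $L_{a,j}=E_{C_a}K_j^{X_a}$ for $j\in C_a$ and $L_{a,j}=0$ otherwise. The chain $L_a$ is neutral, supported in $C_a$ and concentrated on $\ell_a$. We use it, with opposite signs, for both quadrants adjacent to $\ell_a$:
\begin{equation}\label{Fa}
F_a=Q_{X_a}-L_a+L_{a+1}=\big(Q_{X_a}-K^{X_a}\big)+N_a,\qquad N_a=K^{X_a}-L_a+L_{a+1}.
\end{equation}

\begin{lemma}\label{lem:commute}
The flows of the $F_a$ commute with each other, and $\alpha_{F_a}(2\pi)=\rho_a\circ\rho_{a+1}^{-1}$ for automorphisms $\rho_a$ supported in $C_a$.
\end{lemma}

\begin{proof}
Let $T_a=Q_{X_a\cap C_a}-L_a$, a neutral chain supported in $C_a$, and let $X_a'=(X_a\setminus C_a)\cup C_{a+1}$. Then
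\[
F_a=T_a-T_{a+1}+Q_{X'_a}.
\]
The terms of $T_b$ are fixed by the flow of $T_a$ for $a\ne b$, because the cones are disjoint. They are fixed by the flow of every $Q_{X'_a}$, because $C_b$ is either contained in $X'_a$ or disjoint from it. By \eqref{add} the flows of all the $T_a$ and $Q_{X_a'}$ commute, and
\[
\alpha_{F_a}(s)=\alpha_{T_a}(s)\circ\alpha_{T_{a+1}}(-s)\circ\alpha_{Q_{X'_a}}(s).
\]
The last factor is the identity at $s=2\pi$. Take $\rho_a=\alpha_{T_a}(2\pi)$.
\end{proof}

\begin{lemma}\label{lem:half}
Each $N_a$ is concentrated at the origin, and $\{N_0,N_1\}=\sH/2$.
\end{lemma}

\begin{proof}
If $j$ is within angle $\pi/16$ of $\ell_a$, then $N_{a,j}=(1-E_{C_a})K_j^{X_a}$. If $j$ is within angle $\pi/16$ of $\ell_{a+1}$, then $N_{a,j}=K_j^{X_a\cup X_{a+1}}-(1-E_{C_{a+1}})K_j^{X_{a+1}}$. These terms are $O(|j|^{-\infty})$ by \eqref{cut} and Lemma \ref{lem:K}. Every other $j$ is at a distance of order $|j|$ from $\ell_a\cup\ell_{a+1}$, where $K^{X_a}$, $L_a$ and $L_{a+1}$ are concentrated. This proves the first claim.

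Let $Z$ be a union of quadrants and let $N^Z$ be the sum of the corresponding $N_a$. Then $N^Z-K^Z$ is a signed sum of the $L_a$ with $\ell_a\subset\partial Z$. If $\ell_b\not\subset\partial Z$, then $C_b$ is contained in $Z$ or disjoint from it. So $[L_{b,j},Q_Z]=0$, and $\{L_b,K^Z\}=0$ by \eqref{rule}. Also $\{L_a,L_b\}=0$ for $a\neq b$. Therefore
\[
\{N^Z,N^{Z'}\}=\{K^Z,K^{Z'}\}\qquad\text{if $\partial Z$ and $\partial Z'$ share no ray.}
\]
For opposite quadrants this gives $\{N_0,N_2\}=\{N_1,N_3\}=0$, by \eqref{vanish}. For the two half-planes it gives
\[
\sH=\{N_3+N_0,\,N_0+N_1\}=\{N_3,N_0\}+\{N_0,N_1\}.
\]
Finally $N_0+N_1+N_2+N_3=0$, so $\{N_3,N_0\}=\{N_0,N_1\}$.
\end{proof}

\subsection{Weyl relations}

\begin{lemma}\label{lem:weyl}
The flow of $F_a$ is implemented on $\CH$ by a strongly continuous group of even unitaries $U_a(s)$, and $U_0,U_1$ satisfy \eqref{weyl}.
\end{lemma}

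\begin{proof}
The chain $P_a=Q_{X_a}-K^{X_a}$ preserves $\psi$, so $\frac{d}{ds}\psi(\alpha_{P_a}(s)(A))=\psi(i[P_a,\alpha_{P_a}(s)(A)])=0$ for almost local $A$. Hence $e^{is\hat P_a}A\Omega=\alpha_{P_a}(s)(A)\Omega$ defines a self-adjoint operator $\hat P_a$ with $\hat P_a\Omega=0$. By Lemma \ref{lem:half}, $n_a=\sum_jN_{a,j}$ is a self-adjoint element of $\SA$. Set
\[
U_a(s)=e^{is(\hat P_a+n_a)} .
\]
The unitary $u(s)=U_a(s)e^{-is\hat P_a}$ solves $\dot u=iu\,\alpha_{P_a}(s)(n_a)$. By Lemma \ref{lem:flow}(iii), $U_a(s)$ implements the flow of $P_a+N_a=F_a$. It is even, meaning that it commutes with the unitary $\Gamma$ which implements parity and fixes $\Omega$, because $\hat P_a$ and $n_a$ do.

The flows commute and $\SA$ acts irreducibly, so the group commutator of $U_0(s)$ and $U_1(t)$ is a scalar. It is then a continuous character in each variable, hence equal to $e^{icst}$ for some real $c$. Taking the expectation in $\Omega$,
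\[
\langle U_0(-s)\Omega,\,U_1(t)\Omega\rangle=e^{icst}\,\langle U_1(-t)\Omega,\,U_0(s)\Omega\rangle .
\]
The vector $U_a(s)\Omega$ is differentiable, with derivative $in_a\Omega$ at $s=0$. Applying $\partial_s\partial_t$ at $s=t=0$ gives $-\psi(n_0n_1)=ic-\psi(n_1n_0)$. Thus $c=\psi(i[n_0,n_1])=\{N_0,N_1\}=\sH/2$.
\end{proof}

\subsection{Systems in an invertible phase}

Let the system be in an invertible phase. Stack it with its inverse, to which we assign zero charge. If $\Delta$ is chosen below both gaps, this replaces $K^X$ and $K^Y$ by $K^X\otimes1$ and $K^Y\otimes 1$, so $\sH$ is unchanged. By \eqref{auto} we may therefore assume that $\psi\circ\alpha_G(1)$ is factorized for some chain $G(s)$, not necessarily neutral. Let $C$ be the union of the four cones $C_a$.

\begin{lemma}\label{lem:split}
There is an automorphism $\Theta$, supported in $\bar C$ and commuting with parity, such that each $\CM_a=\Theta(\SA_{D_a})''\subset B(\CH)$ is a type I factor.
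\end{lemma}

\begin{proof}
Put $G'_j=E_{D_a}G_j$ for $j\in D_a$. The flow of $G'$ acts on the four algebras $\SA_{D_a}$ separately. By \eqref{cut}, $G-G'$ is concentrated on the diagonals. So $\alpha_G=\alpha_R\circ\alpha_{G'}$ by \eqref{int}, with $R$ concentrated on the diagonals.

Next put $R'=E_{\bar C}R$. Then $R-R'$ is concentrated at the origin: within angle $\pi/16$ of a diagonal this follows from \eqref{cut}, and elsewhere $\|R_j\|$ itself is $O(|j|^{-\infty})$. By Lemma \ref{lem:flow}(iii), $\alpha_R(1)=\Ad u\circ\Theta$ with $u\in\SA$ unitary and $\Theta=\alpha_{R'}(1)$.

It follows that the state
\[
\omega=\psi\circ\Ad u\circ\Theta=\big(\psi\circ\alpha_G(1)\big)\circ\alpha_{G'}(1)^{-1}
\]
is a product of even pure states of the $\SA_{D_a}$. Its GNS representation is thus a graded tensor product of four irreducible representations, on spaces $\mathcal K_a$. If $\mathcal K_a$ is written as the first factor, then $\SA_{D_a}$ generates $B(\mathcal K_a)\otimes1$. On the other hand, the irreducible representation $A\mapsto\Theta(A)$ on $\CH$, with the vector $u^*\Omega$, is also a GNS representation of $\omega$. So the two are unitarily equivalent.
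\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}(c)]
Let $U=U_0(2\pi)$, $U'=U_1(2\pi)$ and $\sigma=2\pi\sH$. By \eqref{weyl},
\begin{equation}\label{final}
UU'=e^{i\pi\sigma}\,U'U .
\end{equation}
These unitaries implement $\rho_0\circ\rho_1^{-1}$ and $\rho_1\circ\rho_2^{-1}$. Each $\rho_a$ commutes with $\Theta$, since their supports are disjoint. Hence $\Ad U$ and $\Ad U'$ map every $\CM_a$ onto itself. Moreover, $\Ad U$ is trivial on $\CM_2$ and $\CM_3$, $\Ad U'$ is trivial on $\CM_0$, and on $\CM_1$ the two are inverse to each other.

Every automorphism of a type I factor is inner. So for $a=0,1$ there is a unitary $V_a\in\CM_a$, unique up to a phase, with $\Ad U=\Ad V_a$ on $\CM_a$. Then $U'$ commutes with $V_0$, because it acts trivially on $\CM_0$. It also commutes with $V_1$, because it acts on $\CM_1$ as $\Ad V_1^*$.

For bosons the four factors commute and generate $B(\CH)$. So $U$ equals $V_0V_1$ up to a phase, and therefore commutes with $U'$. By \eqref{final}, $\sigma\in2\ZZ$.

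For fermions the four factors graded-commute and generate $B(\CH)$. Since $U$ is even, $\Gamma V_a\Gamma$ has the defining property of $V_a$ and is thus a multiple of it. As $\Gamma^2=1$, this means that $V_a$ has a definite parity $\nu_a\in\{0,1\}$. If $V_a$ is odd, it acts as parity on the other three factors. To compensate, let $\Gamma_a\in\CM_a$ be the parity operator of $\mathcal K_a$, which is even. Then $V_a(\Gamma\Gamma_a)^{\nu_a}$ acts as $\Ad U$ on $\CM_a$ and trivially on the other factors. Up to a phase,
\[
U=V_0(\Gamma\Gamma_0)^{\nu_0}\;V_1(\Gamma\Gamma_1)^{\nu_1}.
\]
The unitary $U'$ commutes with $V_0$, $V_1$, $\Gamma$ and $\Gamma_0$, while $U'\Gamma_1U'^*=V_1^*\Gamma_1V_1=(-1)^{\nu_1}\Gamma_1$. By \eqref{final}, $e^{i\pi\sigma}=(-1)^{\nu_1}$, so $\sigma\in\ZZ$.
\end{proof}

\section{Concluding remarks}

The automorphism $\rho_a$ inserts a unit of flux at the origin along the ray $\ell_a$. The identity $e^{i\pi\sigma}=(-1)^{\nu_1}$ says that this flux is a fermion exactly when $\sigma$ is odd, as found in \cite{SL,KS}. The proof needed only that $V_a$ belongs to the factor $\CM_a$, and no estimate on how well it is localized. This is why entropy bounds do not appear, and why Sections \ref{sec:hall} and \ref{sec:quant} need no bound on the growth of $\dim\CH_j$.

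Invertibility was used only in Lemma \ref{lem:split}. The Weyl relation \eqref{weyl} holds for every gapped system with a $U(1)$ symmetry.

\appendix
\numberwithin{equation}{section}

\section{Some technical lemmas}\label{app}

We use the Lieb--Robinson bound in the following form \cite[Section 3]{NSY}. The same proof applies to even interactions on graded algebras, see \cite[Section 3]{NSYf}. Let $w(r)=(1+r)^{-n}e^{-\mu r}$ with $n\ge4$ and $\mu\ge0$. For finite $S\subset\Lambda$ let $\Phi(S,s)\in\SA_S$ be even, self-adjoint and continuous in $s$, with $\sum_{S\ni j,k}\|\Phi(S,s)\|\le c\,w(|j-k|)$. Let $\alpha^\Sigma(s)$ be the evolution generated by $\sum_{S\subset\Sigma}\Phi(S,s)$, for finite $\Sigma$. As $\Sigma$ exhausts $\Lambda$, $\alpha^\Sigma(s)$ converges strongly to a strongly continuous family of automorphisms $\alpha(s)$. For $A\in\SA_S$ and $S\subset\Sigma$,
\begin{equation}\label{LR}
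\|\alpha(s)^{\pm1}(A)-\alpha^\Sigma(s)^{\pm1}(A)\|\le c'\|A\|\,e^{v|s|}\sum_{j\in S}\sum_{k\notin\Sigma}w(|j-k|),
\end{equation}
where $c'$ and $v$ depend only on $c$, $w$ and $\Lambda$.

The decomposition \eqref{shells} turns a chain into such an interaction, because the pieces whose disks contain both $j$ and $k$ have total norm $O\big(\sum_{m>|j-k|/2}m^2f(m-1)\big)$. One may take $\mu=0$ and any $n$. For a Hamiltonian one may take $\mu>0$. If $A$ is $g$-localized at $p$ and $r\ge1$, then \eqref{LR} gives
\begin{equation}\label{LR2}
\big\|\alpha(s)^{\pm1}(A)-\alpha^{B_r(p)}(s)^{\pm1}\big(E_{B_{r/2}(p)}A\big)\big\|\le g(r/2)+c''g(0)\,r^{4-n}e^{v|s|-\mu r/2}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:flow}]
Let $\alpha_F$ be the limit above. It inherits the statements about parity and support from $\alpha^\Sigma$, and (ii) follows from \eqref{LR2} since $n$ is arbitrary. For local $A$, the integrated form of the equation in (i) is the limit of the one for $\alpha^\Sigma$. It extends to almost local $A$ because $[F,E_{B_r(p)}A]\to[F,A]$, by \eqref{comm} and dominated convergence.

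Let $\beta$ be another solution and put $\gamma(s)=\beta(s)\circ\alpha_F(s)^{-1}$. By (ii), any almost local $A$ has the form $\alpha_F(s)(A')$ with $A'$ almost local. Then
\[
\big(\gamma(s+h)-\gamma(s)\big)(A)=\big(\beta(s+h)-\beta(s)\big)(A')-\gamma(s+h)\circ\big(\alpha_F(s+h)-\alpha_F(s)\big)(A'),
\]
which is $o(h)$. So $\gamma$ is constant, which proves uniqueness.

For (iii), the product rule gives
\[
\frac{d}{ds}\,\alpha_R\circ\alpha_{F'}(A)=\alpha_R\big(i[R,\alpha_{F'}(A)]\big)+\alpha_R\circ\alpha_{F'}\big(i[F',A]\big)=\alpha_R\circ\alpha_{F'}\big(i[F,A]\big),
\]
and \eqref{int} follows by uniqueness. If $F-F'$ is concentrated at a point, so is $R$. Then $\sum_jR_j(s)$ is a continuous path in $\SA$, and $\Ad u(s)$ solves the equation defining $\alpha_R(s)$.
\end{proof}

\begin{lemma}\label{lem:filter}
If $A$ is $g$-localized at $p$, then $\SI(A)$ differs by $\Or$, uniformly in $A$ and $p$, from
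\[
\int W(t)\,\tau_t^{B_r(p)}\big(E_{B_{r/2}(p)}A\big)\,dt\;\in\;\SA_{B_r(p)} .
\]
For $A=J_j^Z$ and $p=j$, this approximation involves only the $H_k$ and $Q_k$ with $k\in B_r(j)$.
\end{lemma}

\begin{proof}
Use \eqref{LR2} with $\mu>0$ for $|t|\le\mu r/(4v)$, and the rapid decay of $W$ for the remaining $t$. The last statement holds because $E_S[H_j,Q_Z]=[E_SH_j,Q_{Z\cap S}]$.
\end{proof}

\end{document}
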